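\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title[Spectral estimates for Hermite functions by interpolation]{Spectral estimates for finite combinations of Hermite functions by interpolation along a single ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauchard, Jaming and Pravda-Starov bounded the $L^2(\rr^n)$-norm of a combination of Hermite functions of degree at most $N$ by its norm on a subset $\omega$. The constant is $e^{\frac12N\ln N+O(N)}$ if $\omega$ is open and non-empty, $e^{O(N)}$ if $\omega$ has positive lower density at infinity, and $C(\kappa/\gamma)^{\kappa L\sqrt N}$ if $\omega$ is $\gamma$-thick at scale $L$. We derive the three estimates from one elementary argument. We pick a point where the function is not too small, and recover its value there by Lagrange interpolation from points of $\omega$ lying on one ray. The proof uses no good and bad cubes, no complex analysis, no Remez inequality and no estimate on individual Hermite functions.
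\end{abstract}

\maketitle

\section{Introduction}

Uncertainty principles express that localizing a function in frequency forces it to spread out in space. For instance, a non-zero function with bounded spectrum cannot vanish on a set $\omega\subset\rr^n$ of positive measure. Logvinenko and Sereda~\cite{LS} showed that $\omega$ carries a fixed proportion of the mass of all the $L^2$-functions with spectrum in a given cube exactly when it is thick:

\begin{definition}[Thick sets]
Let $0<\gamma\leq1$ and $L>0$. A measurable set $\omega\subset\rr^n$ is \emph{$\gamma$-thick at scale $L$} if
\begin{equation}\label{thick}
\forall x\in\rr^n,\quad |\omega\cap(x+[0,L]^n)|\geq\gamma L^n,
\end{equation}
where $|\cdot|$ is the Lebesgue measure. It is \emph{thick} if this holds for some $\gamma$ and $L$.
\end{definition}

The quantitative form of their result is due to Kovrijkine~\cite{Kov}:

\begin{theorem}[Kovrijkine]\label{kov}
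There is $C_n>0$ such that, whenever $\omega$ satisfies \eqref{thick} and $f\in L^2(\rr^n)$ has its Fourier transform supported in $[-R,R]^n$,
$$\|f\|_{L^2(\rr^n)}\leq\Big(\frac{C_n}{\gamma}\Big)^{C_n(1+LR)}\|f\|_{L^2(\omega)}.$$
\end{theorem}

In control theory such bounds are called spectral inequalities, and the Lebeau--Robbiano method turns them into null-controllability results for parabolic equations. With this application in mind, Beauchard, Jaming and Pravda-Starov~\cite{BJPS} replaced band-limited functions by finite combinations of Hermite functions. They treated three classes of control subsets:
\begin{itemize}
\item[-] non-empty open sets,
\item[-] measurable sets with positive lower density at infinity,
\begin{equation}\label{liminf}
\liminf_{R\to+\infty}\frac{|\omega\cap B(0,R)|}{|B(0,R)|}>0,
\end{equation}
\item[-] thick sets.
\end{itemize}
Throughout, $B(x,r)$ is the \emph{closed} Euclidean ball with center $x$ and radius $r$.

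For the first two classes, the proof in~\cite{BJPS} combines tail estimates for Hermite functions with the multi-dimensional Remez inequality. For thick sets it follows Kovrijkine's scheme. Bernstein inequalities of all orders are used to sort the cubes of a tiling into good and bad ones, and the bad cubes are shown to carry at most half of the mass. On each good cube the holomorphic extension of the function is bounded, so that a propagation of smallness lemma for holomorphic functions applies. The local estimates are then summed. Egidi and Seelmann~\cite{ES} gave a streamlined and abstract version of this scheme. Martin and Pravda-Starov~\cite{MPS}, and Dicke, Seelmann and Veseli\'c~\cite{DSV}, extended it to sparser sets. All these proofs keep the good and bad sets and the lemma on holomorphic functions. In the band-limited case, Marbach~\cite[Section~A.5]{Mar} gives a short proof by applying the Remez inequality to a Taylor polynomial in each cell of a tiling.

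The present work starts from the observation that, for Hermite functions, there is nothing to sum. A normalized combination of degree at most $N$ is bounded below at some point by a negative power of $N$. A power of $N$ is negligible compared with the constants we aim at, so it is enough to estimate the function \emph{at this one point}. This is done by the Lagrange interpolation formula on a ray issued from the point. In the thick case the degree of interpolation is of order $L\sqrt N$, and the remainder is so small that a crude global bound on a single derivative disposes of it. In the other two cases we interpolate a polynomial, and there is no remainder.

The tools themselves are not new. Interpolation at points of a measurable set underlies the Remez inequality, and the reduction to a ray goes back to Brudnyi and Ganzburg~\cite{BG}. Well-separated nodes in a measurable set were used for quasianalytic and analytic functions by Nazarov, Sodin and Volberg~\cite{NSV} and by Apraiz and Escauriaza~\cite{AE}. The work closest to ours in technique is that of Kukavica and Li~\cite{KL}, who interpolate Gevrey functions along a ray. Lemma~\ref{interp} below is a variant of their computation. They need a doubling inequality as a further input, whereas no unique continuation estimate is needed here. From~\cite{BJPS} we keep the localization in a ball of radius of order $\sqrt N$, the iteration of a first order Bernstein inequality, the use of Chebyshev's inequality to reach the norm on $\omega$, and the removal of the Gaussian factor for the first two classes. All these steps are proved below. The proof of Theorem~\ref{th1} takes for granted only the basic properties of the Hermite basis and the Sobolev embedding $H^n(\rr^n)\subset L^\infty(\rr^n)$.

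\section{Uncertainty principles for combinations of Hermite functions}

Let $(\Phi_\alpha)_{\alpha\in\nn^n}$ be the Hermite basis of $L^2(\rr^n)$, see Section~\ref{hermite}. For $N\in\nn=\{0,1,\dots\}$, we write $\pi_N$ for the orthogonal projection onto
$$\E_N=\operatorname{Span}_{\cc}\{\Phi_\alpha:\ |\alpha|\leq N\}.$$
The result to be proved is \cite[Theorem~2.1]{BJPS}:

\begin{theorem}[Beauchard, Jaming, Pravda-Starov]\label{th1}
Let $\omega\subset\rr^n$ be measurable.

\medskip\noindent
$(i)$ If $|\omega|>0$, in particular if $\omega$ is open and non-empty, there is $C=C(\omega)>1$ such that
$$\forall N\in\nn,\forall f\in L^2(\rr^n),\quad \|\pi_Nf\|_{L^2(\rr^n)}\leq Ce^{\frac12N\ln(N+1)+CN}\|\pi_Nf\|_{L^2(\omega)}.$$
$(ii)$ If $\omega$ satisfies \eqref{liminf}, there is $C=C(\omega)>1$ such that
$$\forall N\in\nn,\forall f\in L^2(\rr^n),\quad \|\pi_Nf\|_{L^2(\rr^n)}\leq Ce^{CN}\|\pi_Nf\|_{L^2(\omega)}.$$
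$(iii)$ If $\omega$ is $\gamma$-thick at scale $L$, there are $C=C(L,\gamma,n)>0$ and $\kappa=\kappa(n)>0$ such that
$$\forall N\in\nn,\forall f\in L^2(\rr^n),\quad \|\pi_Nf\|_{L^2(\rr^n)}\leq C\Big(\frac\kappa\gamma\Big)^{\kappa L\sqrt N}\|\pi_Nf\|_{L^2(\omega)}.$$
\end{theorem}

Assertion $(i)$ is stated in~\cite{BJPS} for open sets. Its extension to sets of positive measure is also known, see \cite[Theorem~3.5]{Alp} and the comment following it, and it costs nothing here. In $(iii)$ the proof gives
$$\kappa=4^{n+1}e^2n^{\frac n2},\qquad C=\gamma^{-\frac12}\Big(\frac\kappa\gamma\Big)^{\kappa L\sqrt{N_0}},$$
with $N_0$ depending only on $L$ and $n$. We do not compute $N_0$; constants explicit in all the parameters can be found in~\cite{ES}.

Section~\ref{prelim} contains the two lemmas on which the proof rests. The three assertions are deduced from them in Section~\ref{proofs}.

\section{Proof of Theorem~\ref{th1}}

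\subsection{Preliminary results}\label{prelim}
We write $\|\cdot\|$ for the norm of $L^2(\rr^n)$, and $\partial_\sigma=\sigma\cdot\nabla$ for the derivative in the direction $\sigma\in\sph$.

\subsubsection{Two estimates for Hermite functions}\label{hermite}
The Hermite functions
$$\Phi_\alpha(x)=\prod_{j=1}^n\phi_{\alpha_j}(x_j),\qquad \phi_k(t)=\frac{(-1)^k}{\sqrt{2^kk!\sqrt\pi}}\,e^{\frac{t^2}2}\frac{d^k}{dt^k}e^{-t^2},$$
are real-valued, form an orthonormal basis of $L^2(\rr^n)$, and satisfy $(-\Delta+|x|^2)\Phi_\alpha=(2|\alpha|+n)\Phi_\alpha$. An integration by parts therefore gives
\begin{equation}\label{energy}
\forall k\in\nn,\forall u\in\E_k,\quad \|\nabla u\|^2+\big\||x|u\big\|^2=\langle(-\Delta+|x|^2)u,u\rangle\leq(2k+n)\|u\|^2.
\end{equation}
Moreover $\E_k$ is the space of the functions $Pe^{-|x|^2/2}$, where $P$ is a polynomial of degree at most $k$. In particular $\partial_\sigma\E_k\subset\E_{k+1}$.

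\begin{lemma}\label{herm}
Let $N\geq n$, $R=3\sqrt N$, and let $f\in\E_N$ satisfy $\|f\|=1$. Then
\begin{equation}\label{point}
\exists x_0\in B(0,R),\quad |f(x_0)|\geq R^{-n},
\end{equation}
and, with a constant $c_n>0$ depending only on $n$,
\begin{equation}\label{bern}
\forall\, 0\leq m\leq N-n,\ \forall\sigma\in\sph,\quad \|\partial_\sigma^mf\|_{L^\infty(\rr^n)}\leq c_nR^{m+n}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy}, $\int_{|x|>R}|f|^2dx\leq(2N+n)R^{-2}\leq\frac13$. The maximum of $|f|^2$ on $B(0,R)$ is thus at least $\frac23(2R)^{-n}$. This is at least $R^{-2n}$ because $R\geq3$, whence \eqref{point}.

By \eqref{energy} again, $\|\nabla u\|\leq\sqrt{4N+n}\,\|u\|\leq R\|u\|$ for $u\in\E_{2N}$. The derivatives of $f$ of order at most $N$ all lie in $\E_{2N}$. By iteration, $\|\partial_x^\beta\partial_\sigma^mf\|\leq R^{m+n}$ for $|\beta|\leq n$, and \eqref{bern} follows from the embedding $H^n(\rr^n)\subset L^\infty(\rr^n)$.
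\end{proof}

\subsubsection{Interpolation along a ray}
We set $K=4^{n+1}e$.

\begin{lemma}\label{interp}
Let $x_0,y\in\rr^n$, $D,r>0$, and let $A\subset B(x_0,D)\cap B(y,r)$ be a measurable set with $|A|>0$. For every real-valued $g\in C^\infty(\rr^n)$ and every integer $d\geq1$,
\begin{equation}\label{key}
|g(x_0)|\leq\Big(\frac{KDr^{n-1}}{|A|}\Big)^d\sqrt{\frac2{|A|}}\,\|g\|_{L^2(A)}+\frac{D^{d+1}}{(d+1)!}\sup_{\sigma\in\sph}\|\partial_\sigma^{d+1}g\|_{L^\infty(\rr^n)}.
\end{equation}
\end{lemma}

\begin{proof}
After removing a null set, we may assume that $A$ is a Borel set. Let
$$M=\sqrt{\frac2{|A|}}\,\|g\|_{L^2(A)},\qquad A'=\{x\in A:\ |g(x)|\leq M\},\qquad \ell=\frac{|A|}{2\cdot4^nr^{n-1}}.$$
We have $|A'|>|A|/2$, since otherwise $\int_{A\setminus A'}g^2dx>M^2|A|/2=\int_Ag^2dx$.

\medskip\noindent
\textsc{Step 1. Choice of the ray.} We claim that one of the sets
$$E_\sigma=\{t>0:\ x_0+t\sigma\in A'\}\subset(0,D],\qquad\sigma\in\sph,$$
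has measure $|E_\sigma|>\ell$. Suppose not. If $E_\sigma$ is non-empty and $b=\sup E_\sigma$, then $x_0+b\sigma\in B(y,r)$, so that $x_0+t\sigma\in B(y,2r)$ for $b\leq t\leq b+r$. Hence
$$\int_{E_\sigma}t^{n-1}dt\leq\ell b^{n-1}\leq\frac\ell r\int_0^{+\infty}\un_{B(y,2r)}(x_0+t\sigma)\,t^{n-1}dt.$$
The inequality between the outer terms also holds if $E_\sigma$ is empty. Integrating it over $\sph$ gives, by polar coordinates centered at $x_0$, the contradiction
$$|A'|\leq\frac\ell r|B(y,2r)|\leq\frac\ell r(4r)^n=\frac{|A|}2.$$

\medskip\noindent
\textsc{Step 2. Choice of the nodes.} Fix $\sigma$ with $|E_\sigma|>\ell$, and let $h=\ell/d$. Since
$$\frac1h\int_0^h\#\big(E_\sigma\cap(s+h\mathbb Z)\big)\,ds=\frac{|E_\sigma|}h>d,$$
some progression $s+h\mathbb Z$ contains $d+1$ points $t_0<\dots<t_d$ of $E_\sigma$. They satisfy $|t_k-t_j|\geq|k-j|h$. As $d^d\leq e^dd!$, it follows that
\begin{equation}\label{lebesgue}
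\sum_{j=0}^d\prod_{k\neq j}\frac{t_k}{|t_k-t_j|}\leq\Big(\frac Dh\Big)^d\sum_{j=0}^d\frac1{j!(d-j)!}=\Big(\frac{2D}\ell\Big)^d\frac{d^d}{d!}\leq\Big(\frac{KDr^{n-1}}{|A|}\Big)^d.
\end{equation}

\medskip\noindent
\textsc{Step 3. Interpolation.} Let $G(t)=g(x_0+t\sigma)$. The Lagrange formula, recalled in the Appendix, provides $\tau\in[0,D]$ such that
\begin{equation}\label{lagrange}
G(0)=\sum_{j=0}^dG(t_j)\prod_{k\neq j}\frac{t_k}{t_k-t_j}+\frac{G^{(d+1)}(\tau)}{(d+1)!}\prod_{k=0}^d(-t_k).
\end{equation}
Since $|G(t_j)|\leq M$ and $0<t_k\leq D$, the estimate \eqref{key} follows from \eqref{lebesgue} and \eqref{lagrange}.
\end{proof}

\subsection{Proofs of the three spectral estimates}\label{proofs}
We have to bound
$$C_N(\omega)=\sup\big\{\|f\|_{L^2(\omega)}^{-1}:\ f\in\E_N,\ \|f\|=1\big\}\in[1,+\infty].$$
This quantity is non-decreasing in $N$. It thus suffices to treat large $N$, the smaller values being covered by enlarging the constant $C$. It also suffices to consider real-valued $f$, because $\E_N$ is stable under taking real and imaginary parts, and $|f|^2=(\operatorname{Re}f)^2+(\operatorname{Im}f)^2$.

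From now on $N\geq n$, $R=3\sqrt N$, the function $f\in\E_N$ is real-valued with $\|f\|=1$, and $x_0$ is a point given by \eqref{point}.

\subsubsection{Case when the control subset has positive measure}
Write $f=Pe^{-|x|^2/2}$, with $P$ a real polynomial of degree at most $N$. Let $0<r\leq R$ be such that $A=\omega\cap B(0,r)$ has positive measure. We apply Lemma~\ref{interp} with $g=P$, $y=0$, $D=2R$ and $d=N$. The last term in \eqref{key} vanishes, while $|P(x_0)|\geq|f(x_0)|\geq R^{-n}$ and $\|P\|_{L^2(A)}\leq e^{r^2/2}\|f\|_{L^2(\omega)}$. Therefore
\begin{equation}\label{poly}
C_N(\omega)\leq R^ne^{\frac{r^2}2}\sqrt{\frac2{|\omega\cap B(0,r)|}}\,\Big(\frac{2KRr^{n-1}}{|\omega\cap B(0,r)|}\Big)^N.
\end{equation}
If $|\omega|>0$, the same radius $r$ is admissible for all large $N$. Then \eqref{poly} yields
$$\ln C_N(\omega)\leq N\ln R+O(N)=\tfrac12N\ln N+O(N),$$
which proves $(i)$.

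\subsubsection{Case when the control subset has positive lower density}
Under \eqref{liminf}, there is $\delta>0$ such that $|\omega\cap B(0,R)|\geq\delta R^n$ for all large $N$. Taking $r=R$ in \eqref{poly} gives
$$C_N(\omega)\leq R^{\frac n2}e^{\frac{9N}2}\sqrt{\frac2\delta}\,\Big(\frac{2K}\delta\Big)^N=e^{O(N)},$$
which proves $(ii)$.

\subsubsection{Case when the control subset is thick}
Assume \eqref{thick}. We apply Lemma~\ref{interp} with $g=f$, $y=x_0$ and
$$A=\omega\cap(x_0+[0,L]^n),\qquad r=D=\sqrt nL,\qquad d=\lfloor e^2DR\rfloor.$$
Both $d$ and $R$ are of order $\sqrt N$ as $N\to+\infty$. Hence there is an integer $N_0=N_0(L,n)\geq n$ such that, for $N\geq N_0$,
\begin{equation}\label{large}
1\leq d\leq N-n-1,\qquad 2c_nR^{2n}\leq e^d,\qquad 2R^n\sqrt{2L^{-n}}\leq e^d.
\end{equation}
For such $N$, by \eqref{bern} and the inequality $d+1\geq e^2DR$, the last term in \eqref{key} is at most
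$$c_nR^n\frac{(DR)^{d+1}}{(d+1)!}\leq c_nR^n\Big(\frac{eDR}{d+1}\Big)^{d+1}\leq c_nR^ne^{-d}\leq\frac12R^{-n}.$$
Since $|f(x_0)|\geq R^{-n}$ and $|A|\geq\gamma L^n$, we are left with
$$\frac12R^{-n}\leq\Big(\frac{Kn^{\frac n2}}\gamma\Big)^d\sqrt{\frac2{\gamma L^n}}\,\|f\|_{L^2(\omega)}.$$
Let $\kappa=eKn^{n/2}$. The last condition in \eqref{large} turns this into
\begin{equation}\label{final}
1\leq\gamma^{-\frac12}\Big(\frac\kappa\gamma\Big)^d\|f\|_{L^2(\omega)}.
\end{equation}
Finally $d\leq3e^2\sqrt nL\sqrt N\leq\kappa L\sqrt N$, so that $C_N(\omega)\leq\gamma^{-1/2}(\kappa/\gamma)^{\kappa L\sqrt N}$ for $N\geq N_0$. For $N<N_0$ we use $C_N(\omega)\leq C_{N_0}(\omega)$. This proves $(iii)$ with the announced constants, and completes the proof of Theorem~\ref{th1}.\qed

\begin{remark}
The last term in \eqref{key} does not involve $|A|$. This is why $d$ can be chosen independently of $\gamma$, and why the dependence on $\gamma$ is that of Theorem~\ref{kov}. Applying the Remez inequality directly to a Taylor polynomial, as in~\cite{Yom}, would multiply the remainder by the Remez constant of $A$.
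\end{remark}

\begin{remark}
Thickness was used for one cube only, so its parameters may vary. Let $a\geq0$, $0\leq b<1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Suppose that \eqref{thick} holds with $\gamma^{\langle x\rangle^a}$ and $L\langle x\rangle^b$ in place of $\gamma$ and $L$, and run the above argument with their values at $x_0$. As $|x_0|\leq3\sqrt N$, the degree $d$ lies between positive multiples of $N^{1/2}$ and $N^{(1+b)/2}$. Thus \eqref{large} holds for large $N$ uniformly in $x_0$, and \eqref{final} gives $\ln C_N(\omega)=O(N^{(1+a+b)/2})$. This is the growth rate found in~\cite{MPS} for $a=0$ and in~\cite{DSV} for $a+b<1$.
\end{remark}

\section{Application to the null-controllability of quadratic equations}

For completeness, we recall how the control result of~\cite{BJPS} follows from Theorem~\ref{th1}. This deduction is theirs and is unchanged.

Let $q$ be a complex-valued quadratic form on $\rr^n_x\times\rr^n_\xi$ with $\operatorname{Re}q\geq0$. Its Weyl quantization $q^w$ defines a strongly continuous contraction semigroup $(e^{-tq^w})_{t\geq0}$ on $L^2(\rr^n)$. Its Hamilton map and singular space are
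$$F=\frac12\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}\nabla^2q,\qquad S=\rr^{2n}\cap\bigcap_{j=0}^{2n-1}\operatorname{Ker}\big[\operatorname{Re}F(\operatorname{Im}F)^j\big].$$
Two results of Beauchard and Pravda-Starov are needed. First, if $S=\{0\}$, then by \cite[Proposition~4.1]{BPS} there are $c,m,t_0>0$ such that
\begin{equation}\label{dissip}
\forall k\geq1,\forall\, 0<t<t_0,\forall g\in L^2(\rr^n),\quad\|(1-\pi_k)e^{-tq^w}g\|\leq c^{-1}e^{-ct^mk}\|g\|.
\end{equation}
Second, suppose that \eqref{dissip} holds and that $C_k(\omega)\leq e^{c_1k^a}$ for all $k\geq1$, with $c_1>0$ and $0<a<1$. Then \cite[Theorem~2.1]{BPS} gives
\begin{equation}\label{obs}
\forall T>0,\exists C_T>0,\forall g\in L^2(\rr^n),\quad\|e^{-Tq^w}g\|^2\leq C_T\int_0^T\|e^{-tq^w}g\|_{L^2(\omega)}^2dt.
\end{equation}
The latter theorem is stated for open $\omega$; as noted in~\cite{BJPS}, its proof only uses measurability.

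\begin{theorem}[\cite{BJPS}]
Assume that $\operatorname{Re}q\geq0$, that $S=\{0\}$ and that $\omega$ is thick. For all $T>0$ and $f_0\in L^2(\rr^n)$, there is $u\in L^2((0,T)\times\rr^n)$ such that the mild solution of
$$\partial_tf+q^wf=\un_\omega u,\qquad f|_{t=0}=f_0,$$
vanishes at time $T$.
\end{theorem}

\begin{proof}
The adjoint of $q^w$ is $\overline q^{\,w}$, and $\overline q$ has the same real part and singular space as $q$. By Theorem~\ref{th1}~$(iii)$, the two results above apply to $\overline q$ with $a=\frac12$. The estimate \eqref{obs} for the adjoint is equivalent to null-controllability \cite[Theorem~2.44]{Cor}.
\end{proof}

\section{Appendix}

\subsection{The Lagrange formula}
We recall the textbook proof of \eqref{lagrange}. Let $G$ be smooth and real-valued on $[0,D]$, and let $0<t_0<\dots<t_d\leq D$. Set
$$p(t)=\sum_{j=0}^dG(t_j)\prod_{k\neq j}\frac{t_k-t}{t_k-t_j},\qquad w(t)=\prod_{k=0}^d(t-t_k),$$
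and define $\lambda\in\rr$ by $G(0)=p(0)+\lambda w(0)$. The function $G-p-\lambda w$ vanishes at the $d+2$ points $0,t_0,\dots,t_d$. By Rolle's theorem, its derivative of order $d+1$ vanishes at some $\tau\in[0,D]$. This means that $\lambda=G^{(d+1)}(\tau)/(d+1)!$, which is \eqref{lagrange}.

\end{document}
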